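# Lipschitz Cohomology, Degree One, and Coarse Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the closed aspherical manifolds with canonically Lipschitz cohomology by a metric condition on the finite subsets of the fundamental group. Hence this property is a quasi-isometry invariant, and it holds when the asymptotic dimension is finite. We prove that its rational and integral forms coincide: the essential map in Dranishnikov's criterion can always be replaced by a map of degree one. The results extend to all groups with a finite classifying space. We also show that a hypereuclidean universal cover does not imply canonically Lipschitz cohomology.

## §1 Introduction

Connes, Gromov and Moscovici [CGM] attached to a proper $\Gamma$-space $P$ and a suitable proper map $P\to\mathbf R^N$ a homomorphism $\alpha_\cap$ with values in $H^*(\Gamma)$. The classes in its image are called proper Lipschitz, and their higher signatures are homotopy invariant. Let $M$ be a closed orientable aspherical $n$-manifold with fundamental group $\Gamma$ and universal cover $X$. Following Dranishnikov [D1], $M$ has *canonically Lipschitz cohomology* if one such homomorphism, with $P=X\times\mathbf R^k$, is a rational isomorphism.

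By the main theorem of [D1], this happens if and only if there are a $\Gamma$-action on some $X\times\mathbf R^k$ over $X$ and a proper map $X\times\mathbf R^k\to\mathbf R^{n+k}$ of nonzero degree with bounded displacement. That theorem gives two further forms of the condition in terms of coronas. All of its conditions are rational, and all involve a group action.

Our main result (Theorem 1) removes both restrictions. First, the conditions are equivalent to a metric condition on the finite subsets of $\Gamma$, which we call Property L. It resembles Yu's Property A [Y2], with self-maps of a ball in place of probability measures, and it is inherited under coarse embeddings. Second, the degree can always be made equal to one, so that the whole integral cohomology is proper Lipschitz. The theorem applies to every group with a finite classifying space. For these groups it determines when $1\in H^0(\Gamma;\mathbf Z)$ is proper Lipschitz. In [D3] Dranishnikov asked whether this class is proper Lipschitz for every group.

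As a consequence, the rational form of the Carlsson–Pedersen condition [CP] used in [D1] implies integral injectivity of the Baum–Connes map with coefficients (Corollary 2). Finite asymptotic dimension implies Property L (Theorem 2). So the Lipschitz method recovers Yu's theorem on higher signatures [Y1], and we obtain an equivariant counterpart of the stable hypereuclidean theorem of [D2].

The closest earlier work is that of Emerson and Meyer. They proved that the existence of a dual Dirac morphism is a coarse invariant of groups with a finite classifying space [EM1], and they constructed such a morphism from a contractible compactification [EM1], [EM2]. Their methods produce $KK$-classes, whereas here finite-dimensional maps are needed. To lower the degree we realize the Fermat quotient $d\mapsto(d^\ell-d)/\ell$ by an operation on vector fields. Its arithmetic use is borrowed from the theory of $\delta$-rings [J] and from [MNN].

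Property L excludes expanders, by the argument of [D1]. The author of [D1] remarks that he could not recover Gromov's approach through hypereuclidean manifolds. Theorem 3 shows that a hypereuclidean cover indeed does not suffice. Theorem 4 shows that, for spaces of bounded geometry, Property L implies neither finite asymptotic dimension nor coarse embeddability in Hilbert space. We do not know whether such examples exist among groups with a finite classifying space, or whether expanders are the only obstruction for these groups.

## §2 Property L

Maps are continuous, manifolds are smooth, and homology is integral unless stated otherwise. We write $B^N$ for the closed unit ball in $\mathbf R^N$.

Let $V$ be a finite metric space. Let $F_x$, $x\in V$, be maps from a space $Q$ to a Euclidean space, or vector fields on a Riemannian manifold $Q$. They form an *$(r,R,\epsilon)$-family* if for all $q\in Q$:

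(a) $|F_x(q)-F_y(q)|\le\epsilon$ whenever $\operatorname{dist}(x,y)\le r$;

(b) $\max\{|F_x(q)|,|F_y(q)|\}\ge1$ whenever $\operatorname{dist}(x,y)>R$.

The family is *large on* $A\subset Q$ if for each $q\in A$ all convex combinations of the vectors $F_x(q)$ have length at least 1. It is a *ball family of dimension $N$* if each $F_x$ is a map $B^N\to B^N$ equal to the identity on the boundary.

DEFINITION. A metric space $Z$ has *Property L* if there is $N$ with the following property. For all $r,\epsilon>0$ there is $R$ such that every finite $V\subset Z$ carries a ball $(r,R,\epsilon)$-family of dimension $N$.

If $f:Z'\to Z$ is a coarse embedding and $Z$ has Property L, then so does $Z'$: use the maps $F_{f(x)}$.

Fix $V,r,R$ for the rest of this section. An *$\epsilon$-system of dimension $N$* is an $(r,R,\epsilon)$-family of vector fields on a Riemannian $N$-manifold without boundary that is large outside a compact set. The manifold need not be connected or complete. By linear homotopy all the fields have the same total index, called the *index* of the system. A system is *Euclidean* if the manifold is an open subset of $\mathbf R^N$ with the standard metric. Its index is then the degree of $F_x$ over any point of the open unit ball.

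**Lemma 1.** *Given an $\epsilon$-system of dimension $N$ and index $d$, and given $N'\ge2N+2$, there are Euclidean $\epsilon$-systems of dimension $N'$ and indices $d$ and $-d$. If $d=1$, there is a ball $(r,R,\epsilon)$-family of dimension $N'$.*

*Proof.* Let the system on $Q$ be large outside the compact set $C$. Embed $Q$ properly in $\mathbf R^{N'}$ and identify the normal bundle $\nu$ with an open tubular neighborhood. By polar decomposition, the natural isomorphism $TQ\oplus\nu\to Q\times\mathbf R^{N'}$ is homotopic through isomorphisms to a fiberwise isometry $I$. Put
$$F'_x(q,v)=I_q(F_x(q),v).$$
Conditions (a), (b) and the index are preserved. The family is large outside $C'=\{q\in C,\ |v|\le1\}$. A reflection of the target changes the sign of the index.

Now let $d=1$. Take a compact submanifold $Q_1\subset Q$ of codimension zero with $C$ in its interior, and put $\Omega=\{q\in Q_1,\ |v|\le2\}$. Fix $x_0\in V$ and a function $\phi:\Omega\to[0,1]$ equal to 1 on $C'$ and to 0 on $\partial\Omega$. Replace $F'_x$ by $\phi F'_x+(1-\phi)F'_{x_0}$. By largeness (a) and (b) persist, and now the maps agree on $\partial\Omega$.

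Shrink $\Omega$ into the interior of $B^{N'}$. The manifold $W=B^{N'}\setminus\operatorname{int}\Omega$ is connected by Alexander duality, since $H^{N'-1}(Q_1)=0$. The identity on the outer sphere and $F'_{x_0}$ on $\partial\Omega$ define a map $\partial W\to\{|z|\ge1\}$ of total degree $1-1=0$. By Hopf's theorem it extends over $W$. Extend every $F'_x$ by this one map, and compose with the nearest point retraction onto $B^{N'}$, which is 1-Lipschitz. ∎

**Lemma 2.** *Let $\ell$ be a prime. A Euclidean $\epsilon$-system of dimension $N\ge1$ and index $d$ gives a $\sqrt\ell\,\epsilon$-system of dimension $\ell N$ and index $(d^\ell-d)/\ell$.*

*Proof.* Let the system on $Q\subset\mathbf R^N$ be large outside the compact set $C$. The group $\mathbf Z/\ell$ acts on $E=(\mathbf R^N)^\ell$ by cyclic permutations, freely off the diagonal $\Delta$. Write a point of $E\setminus\Delta$ as $z=a+e^t\sigma$, where $a\in\Delta$, $t\in\mathbf R$, and $\sigma\in\Delta^\perp$ is a unit vector. With $t_\pm=\max\{\pm t,0\}$ put
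$$\pi(z)=a+t_+\sigma,\qquad \tilde Q=\pi^{-1}(Q^\ell),\qquad G_x(z)=F_x^{\times\ell}(\pi z)+t_-\sigma .$$
The $G_x$ are invariant vector fields on the open set $\tilde Q\subset E\setminus\Delta$. They satisfy (a) with $\sqrt\ell\,\epsilon$.

If $t\le0$, the two summands of $G_x(z)$ lie in $\Delta$ and $\Delta^\perp$ respectively. Writing $\pi z=(q_1,\dots,q_\ell)$, we therefore have for all $t$
$$|G_x(z)|\ge\max\{t_-,|F_x(q_1)|,\dots,|F_x(q_\ell)|\}.$$
This gives (b). The same inequality holds for corresponding convex combinations. So the family is large outside the compact set $\{t\ge-1,\ \pi z\in C^\ell\}$.

We compute the degree of $G_x$ over a point $c\notin\Delta$ with $|c|<1$. The hypersurface $t=0$ is mapped into $\Delta$, so the regions $t>0$ and $t<0$ contribute separately.

On $t>0$ the map $\pi$ is an orientation preserving diffeomorphism onto $Q^\ell\setminus\Delta$. Since $F_x^{\times\ell}$ maps diagonal points to $\Delta$, the contribution is $d^\ell$.

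On $t<0$ the map $G_x$ is the product of a copy of $F_x$ and the map $e^t\sigma\mapsto-t\sigma$. The latter is an orientation reversing diffeomorphism of the punctured open unit ball of $\Delta^\perp$ onto $\Delta^\perp\setminus0$. The contribution is $-d$.

Thus the index is $d^\ell-d$. The fields descend to the Riemannian manifold $\tilde Q/(\mathbf Z/\ell)$, where the index is divided by $\ell$. ∎

We say that a family $F_x:Y\to\mathbf R^N$ *realizes the degree $d$* if it is large on some $A\subset Y$ and there is $z\in H_N(Y,A)$ with
$$(F_x)_*z=d\in H_N(\mathbf R^N,\mathbf R^N\setminus0)=\mathbf Z .$$

**Proposition 1.** *For all $N$ and $d\ne0$ there are $N'$ and $\lambda$, depending only on $N$ and $d$, with the following property. If an $(r,R,\epsilon)$-family of maps to $\mathbf R^N$ realizes the degree $d$, then $V$ carries a ball $(r,R,\lambda\epsilon)$-family of dimension $N'$.*

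*Proof.* Let $c_N$ be the product of the orders of the stable stems $\pi_i^s$, $0<i<N$. The class $c_Nz$ survives in the Atiyah–Hirzebruch spectral sequence for framed bordism. So it is represented by a map $(W,\partial W)\to(Y,A)$ of a compact stably parallelizable manifold.

Pull the family back to $W$. Attach an open collar to obtain $W'$, and extend the maps constantly along the collar. An oriented parallelization of $W'\times\mathbf R$, declared orthonormal, turns the maps $(F_x,t)$ into an $\epsilon$-system of index $c_Nd$.

By Lemma 1 we may assume that we have a Euclidean system of positive index $m$. Suppose $m>1$, and let $\ell$ be a prime dividing $m$. Lemmas 1 and 2 give systems of a common dimension with indices $m$ and $-(m^\ell-m)/\ell$. The disjoint union of $m^{\ell-1}/\ell$ copies of the first and one copy of the second has index
$$\frac{m^\ell}{\ell}-\frac{m^\ell-m}{\ell}=\frac m\ell .$$
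Repeat until the index is 1, and apply Lemma 1. The dimensions and the factors multiplying $\epsilon$ depend only on $N$ and $d$. ∎

## §3 Proper Lipschitz cohomology

Let $\Gamma$ be a *geometrically finite* group, that is, a group with a finite classifying complex $K$. Let $X$ be the universal cover of $K$ and $\|\cdot\|$ a word length. A map $p:P\to\mathbf R^N$ of a $\Gamma$-space satisfies the *Displacement Bound Condition* (DBC) if
$$|p(z)-p(\gamma z)|\le\|\gamma\|\qquad\text{for all }z\in P,\ \gamma\in\Gamma .$$

Suppose that $P$ is a locally finite, finite-dimensional complex with a proper action, and that $p$ is proper and satisfies DBC. Then $\alpha(\gamma,z)=p(\gamma^{-1}z)$ is invariant and 1-Lipschitz in $\gamma$. It extends to $X\times P$ by a partition of unity. The slant product with the pull-back of the generator of $H^N_c(\mathbf R^N)$ is a homomorphism
$$\alpha_\cap:H_i^{lf}(P/\Gamma)\to H^{N-i}(\Gamma).$$
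The classes in its image are the *integral proper Lipschitz classes* [CGM], [D3]. For $i=N$ the value of $\alpha_\cap$ is the degree of $p$ on the lifted cycle.

We use [D1, Theorem 1] in the following form. A closed orientable aspherical $n$-manifold has canonically Lipschitz rational cohomology if and only if there is a $\Gamma$-action on some $X\times\mathbf R^k$, with equivariant projection to $X$, that admits a proper map to $\mathbf R^{n+k}$ of nonzero degree satisfying DBC.

**Proposition 2.** *Let $\Gamma$ act properly by homeomorphisms on a locally compact polyhedron $P$. Suppose that a proper map $p:P\to\mathbf R^N$ satisfies DBC and has degree $d\ne0$ on a locally finite integral $N$-cycle. Then $\Gamma$ has Property L.*

*Proof.* Given $r$ and $\epsilon$, put $F_x(q)=(\epsilon/r)\,p(x^{-1}q)$. Then (a) holds. If $|F_x(q)|<1$, then $q\in xC$, where $C=\{|p|\le r/\epsilon\}$ is compact. Since the action is proper, (b) holds with some $R$ for all $x,y\in\Gamma$.

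For finite $V\subset\Gamma$ the family is large on
$$A=\{|p|\ge r/\epsilon+\max_{x\in V}\|x\|\}.$$
The complement of $A$ is relatively compact, so the cycle defines a class in $H_N(P,A)$. Thus the family realizes the degree $d$, and Proposition 1 applies. ∎

Embed $K$ in $\mathbf R^m$, $m\ge2$, and let $U$ be an open regular neighborhood. If $K$ is a closed manifold, take a tubular neighborhood. The universal cover $\tilde U$ contains $X$ and has local Euclidean coordinates. The next lemma is a variant of [D1, Assertion 1].

**Lemma 3.** *There is a $\Gamma$-invariant map $u:\{(x,y)\in X\times\tilde U: x\ne y\}\to S^{m-1}$ with $u(x,y)=(y-x)/|y-x|$ for $y$ near $x$.*

*Proof.* The bundle $E=(X\times\tilde U)/\Gamma\to K$ has contractible fiber. Small closed balls around the diagonal form a subbundle $T\cong K\times B^m$, and the inclusion $T\subset E$ is a homotopy equivalence. By excision $H^*(E\setminus\operatorname{int}T,\partial T)=0$ with all constant coefficients. Hence there is no obstruction to extending the given map from $\partial T$. ∎

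**Proposition 3.** *If $\Gamma$ has Property L, then for some $N_1$ there is a proper map $p:\tilde U\times\mathbf R^{N_1}\to\mathbf R^{m+N_1}$ of degree one satisfying DBC. Here $\Gamma$ acts trivially on $\mathbf R^{N_1}$.*

*Proof.* *Step 1. Choices.* Give $X$ an invariant path metric, and identify $\Gamma$ with an orbit $\Gamma x_0$ carrying the induced metric. Call $x,xs\in\Gamma$ *adjacent* if $s$ belongs to the finite symmetric generating set. Let $r\ge1$ bound the distance between adjacent points.

Lift a retraction $U\to K$ to a retraction $\rho:\tilde U\to X$. Let $h$ be the lift of a proper function $U\to[0,\infty)$ vanishing on $K$. For $x\in X$ and $y\in\tilde U$ put
$$D(x,y)=1+\operatorname{dist}(x,\rho y)+h(y).$$
This function is invariant, 1-Lipschitz in $x$ and proper in $y$. Also $D(x,x)=1$.

Since $\Gamma$ is torsion free and $X$ is contractible, there is an equivariant map $b$ from the simplex of finitely supported probability measures on $\Gamma$ to $X$, with $b(\delta_x)=x$. By equivariance and compactness there are numbers $\kappa(R)\ge R$ such that $\operatorname{dist}(b(\mu),x)\le\kappa(R)$ whenever $\mu$ is supported in the $R$-ball about $x\in\Gamma$.

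Cover $K$ by evenly covered open sets $O_1,\dots,O_J$ with bounded sheets $\tilde O_a$. Choose functions $t_a:K\to[0,1]$ supported in $O_a$ with $\max_at_a=1$. Regard them as functions on $\tilde U$ through $\rho$. If $\rho y$ lies over $O_a$, define $g_a(y)\in\Gamma$ by $\rho y\in g_a(y)\tilde O_a$. The map $g_a$ is equivariant and locally constant, and $\operatorname{dist}(g_a(y),\rho y)\le c$ for a constant $c$.

Let $\epsilon_j\to0$, $j\ge0$, so slowly that the numbers $R_j$ given by Property L for $(r,\epsilon_j)$ satisfy $\kappa(R_j)\le2^j/10$ for large $j$. Choose $D_0\ge10r$ such that this holds for $j\ge\lfloor\log_2D_0\rfloor$. Take a ball $(r,R_j,\epsilon_j)$-family $F^j$ of dimension $N$ on the ball of radius $2^{j+3}+c+r$ about the unit $e\in\Gamma$. Extend its maps to $\mathbf R^N$ by the identity.

*Step 2. Gluing.* Let $\chi:\mathbf R\to[0,1]$ be 1-Lipschitz, equal to 1 on $[-2,2]$ and to 0 outside $(-3,3)$. Put $\tau_j(x,y)=\chi(\log_2D(x,y)-j)$. For $x\in\Gamma$, $y\in\tilde U$, $1\le a\le J$ and $i\in\mathbf Z/6$ define a self-map of $\mathbf R^N$:
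$$\Phi^{a,i}_{x,y}=\mathrm{id}+t_a(y)\sum_{j\equiv i\ (\mathrm{mod}\ 6)}\tau_j(x,y)\bigl(F^j_{g_a(y)^{-1}x}-\mathrm{id}\bigr).$$
At most one term has a nonzero coefficient, and that term is defined. So this map preserves $B^N$ and is the identity outside it.

Let $\Phi_{x,y}$ be the Cartesian product of these $6J$ maps. It is a self-map of $\mathbf R^{N_1}$, where $N_1=6JN$. It is continuous in $y$ and unchanged when $x$ and $y$ are translated simultaneously. It has three further properties.

(i) The difference $\Phi_{x,y}-\mathrm{id}$ is uniformly bounded, and $|\Phi_{x,y}(q)|\ge1$ for $|q|\ge\sqrt{6J}$.

(ii) For adjacent $x,x'$ we have $\sup_q|\Phi_{x,y}(q)-\Phi_{x',y}(q)|\to0$ as $D(x,y)\to\infty$.

(iii) Let $D=D(x,y)\ge D_0$ and $j=\lfloor\log_2D\rfloor$. If $\operatorname{dist}(x,x')\le D/2$ and both $\Phi_{x,y}(q)$ and $\Phi_{x',y}(q)$ have length less than 1, then $\operatorname{dist}(x,x')\le R_j\le D/10$.

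Property (i) is immediate. In (ii) a bounded number of terms occur, and their indices $j$ tend to infinity. Each term changes by at most $\epsilon_j+2|\tau_j(x,y)-\tau_j(x',y)|$, which tends to zero.

In (iii) we have $D/2\le D(x',y)\le3D/2$, so $\tau_j(x,y)=\tau_j(x',y)=1$. Choose $a$ with $t_a(y)=1$ and put $g=g_a(y)$. The factors with index $(a,j\bmod6)$ are $F^j_{g^{-1}x}$ and $F^j_{g^{-1}x'}$, and (b) applies.

*Step 3. Removing distant zeros.* Put $w_x(y,q)=\max\{0,1-|\Phi_{x,y}(q)|\}$. When $D=D(x,y)\ge D_0$ and $w_x(y,q)>0$, let $\mu_x(y,q)$ be the probability measure proportional to
$$\sum_{\operatorname{dist}(x,x')\le D/4}w_{x'}(y,q)\,\delta_{x'} .$$
By (iii), the ball of summation may be replaced by any set between the balls of radii $D/10$ and $D/2$ about $x$. This has two consequences. The measure $\mu_x$ is continuous in $(y,q)$, because the radius can be kept locally constant. Also $\mu_x=\mu_{x'}$ for adjacent $x,x'$ whenever both are defined, because $D\ge10r$.

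The point $b(\mu_x)$ is within $D/10$ of $x$. Hence $D(b(\mu_x),y)>1$, and so $b(\mu_x)\ne y$. Let $\eta(t)=\min\{1,\max\{0,t-D_0\}\}$ and define
$$\beta_x(y,q)=\bigl(\eta(D(x,y))\,w_x\,u(b(\mu_x),y),\ \Phi_{x,y}(q)\bigr)\in\mathbf R^m\times\mathbf R^{N_1}.$$
The first component is taken to be zero when its scalar factor is zero. These maps are continuous on $P=\tilde U\times\mathbf R^{N_1}$, and $\beta_{\gamma x}(\gamma z)=\beta_x(z)$.

If $D(x,y)\ge D_0+1$, then $|\beta_x|\ge\max\{w_x,|\Phi_{x,y}(q)|\}\ge1/2$. Together with (i), this gives $|\beta_x|\ge1/2$ outside a compact set.

Let $x,x'$ be adjacent, with both values of $D$ at least $D_0+1$. The first components of $\beta_x$ and $\beta_{x'}$ are then $w_x$ and $w_{x'}$ times one unit vector. Therefore
$$|\beta_x(y,q)-\beta_{x'}(y,q)|\le2|\Phi_{x,y}(q)-\Phi_{x',y}(q)|.$$
By (ii) this tends to zero as $y\to\infty$, uniformly in $q$. By (i) the difference $\beta_x-\beta_{x'}$ is bounded everywhere, while $|\beta_x|\to\infty$ as $q\to\infty$. Hence, for each generator $s$, the unit vectors $n_x=\beta_x/|\beta_x|$ satisfy
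$$|n_e(z)-n_s(z)|\to0\quad\text{as }z\to\infty\text{ in }P.\tag{$*$}$$

*Step 4. The degree.* We deform $\beta_e$ in three stages. First replace $\mu_e$ by $(1-t)\mu_e+t\delta_e$, $0\le t\le1$. The support stays in the $R_j$-ball about $e$, so $u$ stays defined. Next replace the factor $w_e$ by $(1-t)w_e+t$. Finally deform $\Phi_{e,y}$ linearly to the identity.

Since $w_e=1$ wherever $\Phi_{e,y}(q)=0$, all zeros stay in the compact set $\{D(x_0,y)\le D_0,\ |q|\le\sqrt{6J}\}$. The final map is
$$(y,q)\mapsto\bigl(\eta(D(x_0,y))\,u(x_0,y),\ q\bigr).$$
Changing the scalar factor to $\min\{1,\operatorname{dist}(x_0,y)\}$ leaves a single zero, of local degree one by Lemma 3. So $\beta_e$ has degree one over $0$.

*Step 5. Rescaling.* We finish as in [D1, Proposition 5]. The function $H(y,q)=D(x_0,y)+|q|$ is proper and changes by at most $r$ under a generator. Choose a 1-Lipschitz function $f\ge0$ that vanishes on a long initial interval and tends to infinity. By $(*)$ it can grow so slowly that $f(H)|n_e-n_s|\le1$ for all generators $s$.

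The map $p=f(H)\,n_e$, extended by zero, is proper and has degree one. Since $n_e(s^{-1}z)=n_s(z)$, we have $|p(z)-p(s^{-1}z)|\le r+1$. So $p/(r+1)$ satisfies DBC. ∎

**Theorem 1.** *For a geometrically finite group $\Gamma$ the following are equivalent:*

1. *$\Gamma$ has Property L.*
2. *$\Gamma$ acts properly on a locally compact polyhedron that admits a proper map to some $\mathbf R^N$ satisfying DBC and having nonzero degree on a locally finite integral $N$-cycle.*
3. *$\Gamma$ is the fundamental group of an aspherical open subset of some $\mathbf R^N$ whose universal cover admits a proper map to $\mathbf R^N$ of degree one satisfying DBC.*
4. *All of $H^*(\Gamma;\mathbf Z)$ lies in the image of a single homomorphism $\alpha_\cap$.*
5. *Some nonzero element of $H^0(\Gamma;\mathbf Z)$ is an integral proper Lipschitz class.*

*If $\Gamma=\pi_1(M)$ for a closed orientable aspherical $n$-manifold $M$ with universal cover $X$, these are also equivalent to:*

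6. *$M$ has canonically Lipschitz rational cohomology.*
7. *For some $k$ there are a $\Gamma$-action on $X\times\mathbf R^k$ with equivariant projection to $X$ and a proper map $X\times\mathbf R^k\to\mathbf R^{n+k}$ of degree one satisfying DBC.*

*Proof.* Proposition 3 gives (1) ⇒ (3).

Assume (3), and let $P$ be the universal cover. Then $\alpha_\cap[P/\Gamma]=\pm1$. The projections of $(X\times P)/\Gamma$ to $K$ and to $P/\Gamma\simeq K$ are homotopic, because they classify the same covering. Hence for every $a\in H^*(\Gamma;\mathbf Z)$
$$\alpha_\cap(a\cap[P/\Gamma])=\pm a\cup\alpha_\cap[P/\Gamma]=\pm a .$$
This is (4). The implications (4) ⇒ (5) ⇒ (2) follow from the definitions, and (2) ⇒ (1) is Proposition 2.

If $K=M$, then $\tilde U\times\mathbf R^{N_1}$ is an equivariant vector bundle over the contractible space $X$. So it is $X\times\mathbf R^k$ with an equivariant projection, and Proposition 3 gives (1) ⇒ (7). Finally, (7) ⇒ (6) ⇒ (2) by [D1, Theorem 1]. ∎

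The word "integral" in (5) is used in the proof. We do not treat infinite rational cycles with unbounded denominators.

**Corollary 1.** *Let $M$ and $M'$ be closed orientable aspherical manifolds, and suppose that $\pi_1(M')$ embeds coarsely in $\pi_1(M)$. If $M$ has canonically Lipschitz cohomology, then so does $M'$. In particular, the property is a quasi-isometry invariant of the fundamental group.* ∎

**Corollary 2.** *Under the conditions of Theorem 1, the Baum–Connes assembly map for $\Gamma$ is injective for all coefficients. In particular, this holds if the universal cover of $M$ has an equivariant, Higson dominated, rationally acyclic compactification.*

*Proof.* Take $P$ and $p$ from (3). After multiplying by $\mathbf R$ we may assume that $N$ is even. By DBC the pull-back of the Bott element defines a class $[p]\in KK^\Gamma(\mathbf C,C_0(P))$; see [EM2, §3.1]. The spin manifold $P/\Gamma$ gives a Dirac class $[\partial]\in KK^\Gamma(C_0(P),\mathbf C)$.

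With the appropriate sign, $\theta=[p]\otimes[\partial]$ has index $\deg p=1$. So $1-\theta$ maps to an element of rank zero in $RKK^\Gamma(E\Gamma;\mathbf C,\mathbf C)=K^0(B\Gamma)$, and this element is nilpotent. For large $j$ the product of $\sum_{i<j}(1-\theta)^i[p]$ with $[\partial]$, which is $1-(1-\theta)^j$, therefore maps to 1.

Since $C_0(P)$ is a proper algebra, these are the data of the Dirac–dual Dirac method, which gives injectivity [EM2, §2.1]. A compactification as in the statement implies (6), by [D1, Theorem 2]. ∎

**Theorem 2.** *A metric space has Property L if it has finite asymptotic dimension or embeds coarsely in a finite-dimensional Hadamard manifold. So a geometrically finite group of either kind satisfies all conditions of Theorem 1.*

*Proof.* Suppose that $f$ maps a finite set $V$ to a Hadamard manifold. Assume that it takes pairs at distance $\le r$ to pairs at distance $\le\epsilon$, and pairs at distance $>R$ to pairs at distance $\ge2$. Since $\log_q$ is 1-Lipschitz, the fields $F_x(q)=-\log_qf(x)$ form an $\epsilon$-system of index one. By Lemma 1 it suffices to find such maps with targets of a fixed dimension and with $R$ independent of $V$. For a coarse embedding, rescale the target.

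Let $\operatorname{asdim}Z\le m$ and $\lambda>0$. Cover $Z$ by families $\mathcal U_0,\dots,\mathcal U_m$ of sets of diameter at most some $S$, where distinct members of one family are more than $2\lambda+r$ apart. Let $T_i$ be a star with one leg of length 3 for each $W\in\mathcal U_i$. If $\operatorname{dist}(x,W)<\lambda$, send $x$ to the point of the leg $W$ at distance $3(1-\operatorname{dist}(x,W)/\lambda)$ from the center. Send all other points to the center.

The image of $V$ meets finitely many legs. Place them as geodesic segments from one point in a hyperbolic plane. Take the curvature so negative that each tip is at distance at least 2 from the other legs. We obtain a map of $V$ to a product of $m+1$ planes. Pairs at distance $\le r$ go to pairs at distance $\le3r\sqrt{m+1}/\lambda$. Pairs at distance $>S+\lambda$ go to pairs at distance $\ge2$, since every point is sent to a tip in some factor. It remains to take $\lambda$ large. ∎

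## §4 Expanders

A *coarse quasi-embedding* of an expander $\{X_j\}$ in $Z$ is a sequence of 1-Lipschitz maps $\xi_j:X_j\to Z$ such that, for every $R$, the largest proportion of vertices sent into one $R$-ball tends to zero.

A space with Property L admits no such embedding. The argument is that of [D1, Lemma 3]. Take a ball $(1,R,\epsilon)$-family on $\xi_j(X_j)$. The average of the maps $F_{\xi_j(v)}$ over the vertices $v$ is the identity on the boundary, so it vanishes at some $q$. By the Poincaré inequality, the mean of $|F_{\xi_j(v)}(q)|^2$ is at most $C\epsilon^2$, with $C$ independent of $j$. For small $\epsilon$ at least half of these vectors are shorter than 1. By (b), the corresponding vertices are sent into one $R$-ball.

An open Riemannian $n$-manifold is *hypereuclidean* if it admits a proper Lipschitz map to $\mathbf R^n$ of degree one.

**Theorem 3.** *For every $n\ge5$ there is a closed orientable aspherical $n$-manifold $M$ whose universal cover is hypereuclidean and whose cohomology is not canonically Lipschitz. No nonzero element of $H^0(\pi_1(M);\mathbf Z)$ is an integral proper Lipschitz class.*

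*Proof.* By Sapir's theorem applied to Gromov's group, there is a finite aspherical 2-complex whose fundamental group admits a coarse quasi-embedding of an expander [S]. Let $W$ be the boundary connected sum of its regular neighborhood in $\mathbf R^n$ with $T^{n-1}\times[0,1]$. This manifold is aspherical.

The reflection group trick [Da, Chapter 11] gives a closed aspherical $n$-manifold $M\supset W$ that retracts onto $W$. Passing to the orientation cover if necessary, we may assume that $M$ is orientable. Its fundamental group contains the expander, so all conditions of Theorem 1 fail.

There is a smooth retraction of $M$ onto $T^{n-1}\times\{1/2\}$. It lifts to a Lipschitz retraction $\phi:X\to\Sigma=\mathbf R^{n-1}$, where $\Sigma$ is a component of the preimage of the torus. The hypersurface $\Sigma$ separates $X$. Let $h$ be the signed distance to it.

The map $(\phi,h):X\to\mathbf R^n$ is Lipschitz. It is proper: if $\phi(x)$ and $h(x)$ are bounded, then so is a nearest point $x'=\phi(x')\in\Sigma$, and hence so is $x$. The preimage of $0$ is one point, and the map is a local diffeomorphism there. So the degree is $\pm1$. ∎

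## §5 Graphs of large girth

Graphs that neither contain expanders nor embed coarsely in Hilbert space were found by Arzhantseva and Tessera [AT], and with large girth by Delabie and Khukhro [DK]. We construct such graphs with Property L. Graphs are finite and connected, with edges of length one and degrees at most 4.

Fix $a\ge1$. Let $S^N=[-a,a]^N/\partial$, with base point $*$ and the quotient of the sup metric. Vectors outside the open cube are read as $*$. Let $\Lambda_N(G)$ be the space of 2-Lipschitz maps $G\to S^N$. The pointwise smash product of two $\lambda$-Lipschitz maps is $\lambda$-Lipschitz.

An *$N$-cycle* on $G$ is a continuous family $\xi_q$ of 1-Lipschitz maps $G\to S^N$, indexed by an oriented $N$-manifold and equal to $*$ outside a compact set. It defines a class $[\xi]\in H_N(\Lambda_N(G),*)$. Its *degree* is the degree of $q\mapsto\xi_q(x)$. The constant maps form a cycle $1_N$ of degree one. A cycle is *local* if each support $\{x:\xi_q(x)\ne*\}$ has diameter at most $10a$.

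Suppose that $G$ has girth at least $100a$. A nonempty support of a local cycle then lies in a convex subtree. Let $c(q)$ be the barycenter there of the measure $\operatorname{dist}(\xi_q(x),*)\,dx$. It is continuous on the open set $Q^\circ$ where the support is nonempty. The next lemma imitates the construction and uniqueness of Kasparov's $\gamma$-element [K].

**Lemma 4.** *Let $G$ have girth at least $100a$.*

1. *There is a 2-cycle $\gamma_G$ of degree one with supports of diameter at most $6a$.*
2. *If $\xi$ is local and $\xi'$ is an $N'$-cycle of degree one, then $[\xi\wedge\xi']=[\xi\wedge1_{N'}]$. The same holds with the factors in the opposite order.*

*Proof.* (1) Choose cyclic orders of the edges at the vertices. Develop the universal cover of $G$ in a hyperbolic plane, with unit geodesic edges and equal angles at each vertex. The angles are at least $\pi/2$. So for sufficiently negative curvature the developing map $\iota$ shrinks distances by a factor of at most 2.

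The quotient $Q$ of the plane by $\pi_1(G)$ is an open oriented surface. Fix an oriented orthonormal framing of it. For $q\in Q$ choose a lift $\tilde q$. Put $\gamma_q(x)=-\log_{\tilde q}\iota(\tilde x)$ if this vector lies in the open square for some lift $\tilde x$, and $\gamma_q(x)=*$ otherwise. Any two points $\tilde x$ with this property are less than $6a$ apart. This shows that $\gamma_q$ is well defined and bounds its support. It is 1-Lipschitz, and $q\mapsto\gamma_q(x)$ has a single zero, of local degree one.

(2) Compose $\xi$ with the dilation by 2 of the cube. This is a homotopy through 2-Lipschitz maps. Afterwards $\xi_q=*$ outside the interior of a compact submanifold $W\subset Q^\circ$ of codimension zero.

Let $x_t$ be the geodesic contraction of the support to $c(q)$. It is 1-Lipschitz, so $\xi_q(x)\wedge\xi'_{q'}(x_t)$ is a homotopy through 2-Lipschitz maps. It ends at $\xi\wedge1_{N'}$ composed with
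$$(q,q')\mapsto\bigl(q,\xi'_{q'}(c(q))\bigr)\in W\times S^{N'}.$$
This map preserves the projection to $W$ and has degree one on each fiber. So it preserves the fundamental class. ∎

**Theorem 4.** *There is a sequence of finite graphs with degrees at most 4 whose coarse disjoint union has Property L and does not embed coarsely in Hilbert space. In particular, the union has infinite asymptotic dimension and does not have Property A.*

*Proof.* *The graphs.* Fix $k\ge2$ and start with one edge. Suppose that the current graph $G$ has $v$ vertices and $e<3v/2$ edges. Choose a maximal set $S$ of vertices of degree at most 2 with pairwise distances at least $k$. Let $G'$ consist of two copies of $G$ glued along $S$.

The degrees stay in $\{1,2,4\}$. The girth stays at least $k$, because a circuit not contained in one copy meets $S$ twice. At least $v/3$ vertices have degree at most 2, so $|S|\ge v/(3\cdot4^k)$. Thus each doubling decreases $v/e$ by a fixed factor. We stop at a graph $G_k$ with $e\ge3v/2$.

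A double cover of $G_k$ is given by a sign on each edge. We have
$$2^v\sum_{i<e/20}\binom ei\le2^{2e/3+0.29e}<2^e .$$
So there is a cover $\tilde G_k$ in which every choice of one lift for each vertex is inconsistent along at least $e/20$ edges. This cover is connected, and its deck involution $\sigma$ moves each point by at least $k$.

*Non-embeddability.* Let $f$ be a 1-Lipschitz map of the vertices of $\tilde G_k$ to Hilbert space. Put $g=f-f\sigma$ and $T=\min|g|$, and suppose $T>0$. A random hyperplane through the origin in the span of the values of $g$ selects one lift of each vertex, the one on its positive side. It separates the values of $g$ at the ends of an edge with probability at most $1/T$. Hence $e/20\le e/T$, and $T\le20$. A coarse embedding of the union, rescaled to be 1-Lipschitz on each graph, would give $T\to\infty$.

*Property L.* Let $k\ge100a$. We claim that
$$[\gamma_G\wedge1_3]=[1_5]$$
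for every graph $G$ in the construction of $G_k$. For the initial edge, contract it to a point.

For the inductive step let $\pi:G'\to G$ be the folding map. Let $w=\pm\operatorname{dist}(\cdot,S)$, with opposite signs on the two copies. The 3-cycle
$$\xi_{q,t}(x)=(\gamma_G)_q(\pi x)\wedge(t-w(x)),\qquad t\in\mathbf R,$$
has degree one. It is local. Indeed, two points of a support have projections at most $6a$ apart, and if they lie in different copies, both are within $2a$ of $S$. Scaling $w$ to zero gives $[\xi\wedge1_2]=\pi^*[\gamma_G\wedge1_3]=[1_5]$. Using Lemma 4 twice and permuting coordinates, we obtain
$$[\gamma_{G'}\wedge1_3]=[\gamma_{G'}\wedge\xi]=[1_2\wedge\xi]=[1_5].$$
This proves the claim.

Now let $\pi:\tilde G_k\to G_k$ be the cover and $\gamma=\gamma_{G_k}$. Since $\tilde G_k$ is a graph with a free involution, there is a map $\omega:\tilde G_k\to\partial[-2a,2a]^2$ with $\omega\sigma=-\omega$. For $x$ over the support of $\gamma_q$, let $\tilde c(q,x)$ be the lift of $c(q)$ nearest to $x$. The 4-cycle
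$$\zeta_{q,t}(x)=\gamma_q(\pi x)\wedge\bigl(t-\omega(\tilde c(q,x))\bigr),\qquad t\in\mathbf R^2,$$
is local, because each support lies in one sheet. Scaling $\omega$ to zero gives $[\zeta\wedge1_1]=[1_5]$.

Identify $S^5$ with $\partial B^6$ by a $(C/a)$-Lipschitz homeomorphism, where $C$ is an absolute constant. Let $Y$ be the space of $(2C/a)$-Lipschitz maps $f:\tilde G_k\to B^6$ with $\operatorname{diam}\{|f|<1\}\le10a$. Let $A\subset Y$ be the sphere of constant maps of length one.

Then $\Lambda_5(\tilde G_k)\subset Y$, and the linear homotopy to $*$ contracts $\zeta\wedge1_1$ within $Y$. So the fundamental class of $A$ is the boundary of a class in $H_6(Y,A)$. Hence the evaluations $F_x(f)=f(x)$ form an $(r,10a,2Cr/a)$-family that realizes the degree 1. Given $r$ and $\epsilon$, take $a$ large. Proposition 1 gives ball $(r,10a,\epsilon)$-families on all $\tilde G_k$ with $k\ge100a$, in a dimension $N$ independent of $r,\epsilon,k$.

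A finite subset of the coarse disjoint union splits into pieces $V_0,V_1,\dots$ that are more than $r$ apart. Here $V_0$ lies in a bounded set depending only on $r$ and $a$, and each other piece lies in one $\tilde G_k$ with $k\ge100a$. Take the identity maps on $V_0$ and the ball families above on the other pieces. Extend all these maps to $\mathbf R^N$ by the identity.

The maps $(q,t)\mapsto(F_x(q),t-2i)$, $x\in V_i$, form an $(r,R,\epsilon)$-family with $R$ independent of the subset. They are at bounded distance from the identity, so they realize the degree 1. By Proposition 1 the union has Property L. ∎

## References

[AT] G. Arzhantseva, R. Tessera, *Relative expanders*, Geom. Funct. Anal. 25 (2015), 317–341.

[CP] G. Carlsson, E. Pedersen, *Controlled algebra and the Novikov conjectures for K- and L-theory*, Topology 34 (1995), 731–758.

[CGM] A. Connes, M. Gromov, H. Moscovici, *Group cohomology with Lipschitz control and higher signatures*, Geom. Funct. Anal. 3 (1993), 1–78.

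[Da] M. Davis, *The geometry and topology of Coxeter groups*, Princeton University Press, 2008.

[DK] T. Delabie, A. Khukhro, *Box spaces of the free group that neither contain expanders nor embed into a Hilbert space*, arXiv:1611.08451.

[D1] A. Dranishnikov, *Lipschitz cohomology, Novikov conjecture, and expanders*, arXiv:math/0205172.

[D2] A. Dranishnikov, *On hypereuclidean manifolds*, Geom. Dedicata 117 (2006), 215–231.

[D3] A. Dranishnikov, *On Lipschitz cohomology of aspherical manifolds*, arXiv:2311.12637.

[EM1] H. Emerson, R. Meyer, *A descent principle for the Dirac dual Dirac method*, arXiv:math/0405388.

[EM2] H. Emerson, R. Meyer, *Coarse and equivariant co-assembly maps*, arXiv:math/0611610.

[J] A. Joyal, *δ-anneaux et vecteurs de Witt*, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 177–182.

[K] G. Kasparov, *Equivariant KK-theory and the Novikov conjecture*, Invent. Math. 91 (1988), 147–201.

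[MNN] A. Mathew, N. Naumann, J. Noel, *On a nilpotence conjecture of J. P. May*, J. Topol. 8 (2015), 917–932.

[S] M. Sapir, *A Higman embedding preserving asphericity*, J. Amer. Math. Soc. 27 (2014), 1–42.

[Y1] G. Yu, *The Novikov conjecture for groups with finite asymptotic dimension*, Ann. of Math. 147 (1998), 325–355.

[Y2] G. Yu, *The coarse Baum–Connes conjecture for spaces which admit a uniform embedding into Hilbert space*, Invent. Math. 139 (2000), 201–240.
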